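\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\title{Robust Homology of Fibers via Obstruction Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Hgr}{\mathrm{H}}
\newcommand{\Wgr}{\mathrm{W}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\HTP}{\mathrm{HTP}(\qq)}
\newcommand{\im}{\operatorname{image}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

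\begin{document}

\begin{abstract}
This paper determines the part of the homology of a fiber of a map to $\RR^m$ that survives every perturbation of a given size. For $m=1$ this subspace, the well group, can be read from the barcode of parametrized homology. For $m\geq2$ we describe it by an extension problem with one explicit target. We deduce that it is the image of a cap product in high degrees, and rationally in all even degrees when $m$ is even. Over a finite field it is computable in every degree $j\geq2$, and bounding its rank is NP-complete in large fixed dimensions. The rational well group of degree one is not computable, even for maps from 4-dimensional complexes to the plane. Apart from one more computable family, all other cases of positive degree are at least as hard as Hilbert's tenth problem over~$\qq$, and in characteristic zero they are equivalent to it.
\end{abstract}

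\maketitle

\section{Introduction}

The homology of a fiber can change completely under an arbitrarily small change of the map. A central achievement of persistence theory is to identify, for a real-valued function, the part that does not change. Levelset zigzag persistence, and its continuous form, the parametrized homology of Carlsson, de Silva, Kali\v{s}nik and Morozov~\cite{CdSKM}, attach an interval to each homological feature of the fibers. The length of the interval measures how hard the feature is to remove, and the intervals are found by linear algebra.

Our goal is to find out what takes the place of this theory when the map is vector-valued, so that a fiber is the solution set of a system of equations. Interval decompositions are no longer available. The question they answer still makes sense, however, and was formulated in general by Edelsbrunner, Morozov and Patel~\cite{EMP}.

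\medskip
Here is the setting. An \emph{$\RR^m$-space} $\XX=(X,f)$ will be a finite simplicial complex~$X$ with a simplexwise linear map $f\colon X\to\RR^m$. We give $\RR^m$ the maximum norm and study the fiber over the origin. For $r>0$, put
\[
N=\{x \mid |f(x)|\leq r\},\qquad A=\{x\mid |f(x)|=r\}.
\]
A \emph{perturbation} is a continuous map $g\colon X\to\RR^m$ with $\|g-f\|\leq r$. Its zeros lie in~$N$. The \emph{well group} of degree~$j$, with coefficients in a field~$\kk$, is
\[
\Wgr_j=\Wgr_j(\XX;r)=\bigcap_g\,\im\big[\check\Hgr_j(g^{-1}(0))\longrightarrow\Hgr_j(N)\big],
\]
where $g$ runs over all perturbations and $\check\Hgr$ is \v{C}ech homology. It consists of the classes that are carried by the solution set no matter how the equations are disturbed.

The definition quantifies over a function space, and gives no hint of how to evaluate it. One would like:
\begin{itemize}
\item a description of $\Wgr_j$ in terms of algebraic topology;
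\item to know when that description reduces to linear algebra;
\item to know when there is an algorithm at all.
\end{itemize}
Three bodies of earlier work bear on these requests.

\begin{example}[parametrized homology]
Let $m=1$. Bendich et al.~\cite{BEMP} showed that $\Wgr_j$ is the intersection of the images of $\Hgr_j(f^{-1}(-r))$ and $\Hgr_j(f^{-1}(r))$ in $\Hgr_j(N)$; see also~\cite[Section~3.4]{CdSKM}. Its dimension is the number of bars that contain $[-r,r]$. All three requests are met.
\end{example}

\begin{example}[degree zero]
The group $\Wgr_0$ is spanned by the components of~$N$ over which $f|_A$ has no nowhere-zero extension. Franek and Kr\v{c}\'al~\cite{FK15} used this observation to translate robust solvability into the extension problem for maps to $S^{m-1}$. That problem is undecidable for odd $m\geq3$~\cite{undecidable} and decidable for even~$m$~\cite{Vokrinek}. It says whether solutions persist, but nothing about the shape of the solution set.
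\end{example}

\begin{example}[cap products]
The map $f$ pulls the orientation of $\RR^m$ back to a class $o\in\Hgr^m(N,A)$. Franek and Kr\v{c}\'al~\cite{FK16} proved that
\begin{equation}\label{eq:cap}
o\frown\Hgr_{j+m}(N,A)\subseteq\Wgr_j ,
\end{equation}
which gives a computable lower bound. They proved equality in the top degree $j=\dim X-m$ for smooth maps on manifolds of dimension less than $2m-2$. The case $\dim X=m$ had been treated by Chazal, Patel and Skraba~\cite{CPS}, and a related cap product underlies the persistent local systems of MacPherson and Patel~\cite{MP}. To our knowledge it has remained open, for $m\geq2$ and $j\geq1$, whether \eqref{eq:cap} can be strict and whether $\Wgr_j$ can be computed.
\end{example}

We address all three requests for $m\geq2$ and $j\geq1$. The first is met by Theorem~\ref{thm:criterion}: the annihilator of $\Wgr_j$ is spanned by the classes for which a certain map into an explicit space~$E$ extends from $A$ to~$N$. For the second, we show that \eqref{eq:cap} is an equality whenever $\dim X\leq m+2j-2$. One dimension higher it can be strict, and then $\Wgr_j$ is not even determined by the homology of the preimages of boxes. The answer to the third is the following table (Theorem~\ref{thm:main}). We write $\HTP$ for the problem of deciding whether an integer polynomial has a rational zero.

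\medskip
\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
$\operatorname{char}\kk$ & \multicolumn{1}{c|}{$j=1$} & \multicolumn{1}{c|}{$j\geq2$}\\
\hline\hline
$0$ & not computable & $j$ and $m$ even: equality in \eqref{eq:cap}\\
 & & otherwise: equivalent to $\HTP$\\
\hline
$2$ & $m$ odd: computable & computable;\\
 & $m$ even: $\HTP$-hard & NP-complete in large fixed dimension\\
\hline
$p>2$ & $\HTP$-hard & computable;\\
 & & NP-complete in large fixed dimension\\
\hline
\end{tabular}
\end{center}
\medskip

Every entry is proved unconditionally. To read the entries that mention $\HTP$ as statements of non-computability one needs the undecidability of $\HTP$, which we neither prove nor use. The contrast with degree zero is worth noting. Over a finite field it is undecidable whether three equations robustly have a solution, and yet one can always decide which 2-cycles the solution set robustly carries.

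Several of the methods are borrowed. The space~$E$ is an instance of the join construction of Schwarz~\cite{Schwarz} and Ganea~\cite{Ganea}. The exchange of perturbations for extensions comes from~\cite{FK15,FK16}. Encoding quadratic equations by Whitehead products is due to \v{C}adek et al.~\cite{undecidable}, and our use of polynomial forms is in the spirit of Manin's work on the extension problem~\cite{Manin}.

\subsection*{Outline}
Section~\ref{sec:tools} restates the definition of the well group in cohomology and collects the results that we quote.

Section~\ref{sec:main} contains the main arguments. We introduce $E$ in Section~\ref{sec:E}. Its homotopy groups yield the cap product formula (Section~\ref{sec:cap}) and the algorithms over finite fields (Section~\ref{sec:finite}). In Section~\ref{sec:test} we construct test spaces, which are made to encode Boolean formulas in Section~\ref{sec:NP} and Diophantine equations in Section~\ref{sec:dioph}. Section~\ref{sec:rational} gives the converse reduction to $\HTP$, and Section~\ref{sec:class} assembles the classification.

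Section~\ref{sec:diagrams} closes the paper with a short discussion of well diagrams.

\section{Homotopical Tools}\label{sec:tools}

From now on $m\geq2$ and $j\geq1$, and
\[
d=m+j-1,\qquad D=[-1,1]^m,\qquad S=\partial D .
\]
Thus $d>j$. In algorithmic statements, $r$ and the values of $f$ at the vertices are rational.

\subsection{Avoidable classes}

A \emph{triple} $(N,A,\varphi)$ is a compact polyhedral pair with a map $\varphi\colon A\to S$. An $\RR^m$-space and a radius determine the triple $(N,A,f/r)$. A \emph{filling} of a triple is a map $g\colon N\to\RR^m$ with $g|_A=\varphi$. If $g|_A$ is only homotopic to $\varphi$ in $\RR^m\setminus0$, then the homotopy extension property lets us alter $g$ near~$A$ to obtain a filling with the same zeros.

\begin{definition}
Let $G$ be an abelian group. A class $\alpha\in\Hgr^j(N;G)$ is \emph{avoidable} if it restricts to zero on a neighborhood of the zero set of some filling.
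\end{definition}

\begin{proposition}\label{prop:ann}
The annihilator of $\Wgr_j$ in $\Hgr^j(N;\kk)$ is the span of the avoidable classes.
\end{proposition}

\begin{proof}
Let $Z\subseteq N$ be closed. Then $\check\Hgr_j(Z)$ is the inverse limit of the finite-dimensional spaces $\Hgr_j(U)$, over compact polyhedral neighborhoods $U$ of~$Z$, so it is dual to the direct limit of the $\Hgr^j(U)$. The annihilator of its image in $\Hgr_j(N)$ therefore consists of the classes that vanish near~$Z$. The annihilator of an intersection of subspaces of $\Hgr_j(N)$ is the sum of their annihilators. It remains to compare perturbations with fillings.

Let $g$ be a perturbation and $U$ an open neighborhood of its zero set in~$N$. Put $g_t=f+t(g-f)$. For $0\leq t<1$ this map has no zeros on~$A$, and for $t$ near~$1$ it has none on $N\setminus U$. So $g_t/r$ can be altered to a filling whose zeros lie in~$U$.

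Conversely, let $h/r$ be a filling. For small $\epsilon>0$ define
\[
g=\epsilon h\ \text{ on }N,\qquad g=f-(1-\epsilon)r\,f/|f|\ \text{ elsewhere}.
\]
This map is continuous and has the same zeros as~$h$. Outside $N$ we have $|g-f|=(1-\epsilon)r$. On the open subset of $N$ where $|h-f|<r$ we have $|g-f|\leq\epsilon|h-f|+(1-\epsilon)|f|\leq r$. The rest of~$N$ is compact and misses~$A$, so $|g-f|\leq r$ there too once $\epsilon$ is small. Hence $g$ is a perturbation.
\end{proof}

We use this proposition to define $\Wgr_j$ for any triple. The subspaces in the proof commute with extension of scalars, so we assume henceforth that $\kk$ is $\qq$ or~$\ff_p$.

\begin{lemma}\label{lem:translate}
The following constructions are effective, and take polynomial time when $m$ and the dimension are fixed.

\smallskip
(i) From $\XX$ and $r$, a triangulation of $(N,A)$ and a simplicial map from $A$ to the boundary of the cross-polytope that is homotopic to $f|_A$ in $\RR^m\setminus0$.

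\smallskip
(ii) From a triple in which $\varphi$ is simplicial for a fixed rational triangulation of~$S$, an $\RR^m$-space whose triple at radius~$1$ is $(N\cup A\times[0,1],\,A\times1,\,\varphi)$.
\end{lemma}

\begin{proof}
(i) Subdivide $X$ along the sets $f_i=0$ and $f_i=\pm r$. For each vertex $v$ of~$A$, choose $i$ with $f_i(v)=\pm r$ and send $v$ to the corresponding unit vector $\varphi(v)=\pm e_i$. No $f_i$ changes sign on a simplex. So if $v,w$ lie in a common simplex of $A$ then $\langle\varphi(v),f(w)\rangle\geq0$, strictly if $v=w$. Hence $\varphi$ is simplicial and $\langle\varphi,f\rangle>0$ on~$A$, and the straight-line homotopy misses the origin.

(ii) Triangulate $A\times[0,1]$ without interior vertices. Let $f$ be zero on $N\supseteq A\times0$ and equal to $\varphi$ on $A\times1$, and extend linearly.
\end{proof}

\subsection{Whitehead products}\label{sec:whitehead}

We use obstruction theory and Whitehead products as in~\cite{Whitehead}. On homotopy groups of degree at least two, the product $[x,y]$ is natural and bilinear. It has zero Hurewicz image, and $2[x,x]=0$ when $x$ has odd degree.

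If $Y$ is a simply connected suspension, then $\pi_{*+1}(Y)\otimes\qq$ is a free graded Lie algebra~\cite[Section~24]{FHT}. In particular, suppose that $Y$ is also $(d-1)$-connected and put $L=\pi_d(Y)\otimes\qq$. Then the Whitehead product induces an injection
\begin{equation}\label{eq:sym}
\operatorname{Sym}^2L\hookrightarrow\pi_{2d-1}(Y)\otimes\qq\quad(d\text{ even}),\qquad
\textstyle\bigwedge^2L\hookrightarrow\pi_{2d-1}(Y)\otimes\qq\quad(d\text{ odd}).
\end{equation}

\subsection{Decision problems}

We quote two algorithms.

\begin{theorem}[\cite{Brown,postnikov}]\label{thm:postnikov}
Given $n$ and a simply connected finite simplicial set~$Y$, one can compute the $n$th Postnikov stage~$P$ of $Y$, as an iterated twisted product of the standard simplicial sets $K(\pi_iY,i)$ with $i\leq n$, together with a simplicial $(n+1)$-connected map $Y\to P$. \qed
\end{theorem}

If these homotopy groups are finite, then $P$ is a Kan complex with finitely many simplices in each dimension.

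\begin{theorem}[\cite{Vokrinek}]\label{thm:vok}
Let a finite group act freely on a finite simplicial pair $(N,A)$ and on a finite simplicial set~$Y$. Suppose that $Y$ is $c$-connected, with $c\geq1$, and that $\pi_iY$ is finite for $2c<i<\dim N$. Then it is decidable whether a given equivariant simplicial map $A\to Y$ has a continuous equivariant extension to~$N$. \qed
\end{theorem}

A \emph{quadratic system} is a finite list of quadratic forms in $y_0,\dots,y_\nu$ with integer coefficients. A \emph{solution} is a common zero with $y_0=1$. By naming products with new variables and then homogenizing, one turns any system of polynomial equations into a quadratic system, preserving both integer and rational solvability. By Matiyasevich's theorem~\cite{Mat}, the existence of an integer solution is thus undecidable.

\begin{lemma}\label{lem:gap}
From an integer polynomial $\Phi$ one can compute a quadratic system that has an integer solution if $\Phi$ has a rational zero, and no rational solution otherwise.
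\end{lemma}

\begin{proof}
Let $\Phi^h(z,b)$ be the homogenization of $\Phi(z)$. Consider the equations
\[
\Phi^h(z,b)=0,\qquad b=1+w_1^2+w_2^2+w_3^2+w_4^2 .
\]
A rational zero of $\Phi$ gives an integer solution, on clearing denominators and applying Lagrange's four-square theorem. A rational solution has $b\neq0$, and gives the zero $z/b$.
\end{proof}

\section{Well Groups}\label{sec:main}

\subsection{The classifying space}\label{sec:E}

Let $G$ be an abelian group and let $K=K(G,j)$ be an Eilenberg--MacLane complex, with base vertex~$*$ and fundamental class~$\iota$. Define
\[
E=(K\times S)\cup(*\times D)\ \subseteq\ K\times D .
\]
We also write $\iota$ for its pullback to~$E$. A map to $E$ is a cohomology class together with a vector field, subject to the rule that the class is trivialized wherever the field is short.

\begin{theorem}\label{thm:criterion}
Let $(N,A,\varphi)$ be a triple. Let $a\colon N\to K$ represent $\alpha\in\Hgr^j(N;G)$, and let $g_0\colon N\to D$ extend~$\varphi$. The following are equivalent.

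\smallskip
(i) The class $\alpha$ is avoidable.

\smallskip
(ii) The map $(a,g_0)\colon N\to K\times D$ is homotopic relative to $A$ to a map into~$E$.

\smallskip
(iii) There is a map $s\colon N\to E$ such that $s^*\iota=\alpha$ and $s|_A$ is homotopic to $(a|_A,\varphi)$.
\end{theorem}

\begin{proof}
Assume (i). There are a filling $g$ and a compact polyhedral neighborhood $U$ of its zero set, disjoint from~$A$, such that $a|_U$ is null-homotopic. By homotopy extension, $a$ is homotopic relative to $A$ to a map $a'$ with $a'(U)\subseteq\{*\}$. Choose $0<\epsilon\leq1$ with $|g|\geq\epsilon$ outside~$U$, and put $g'=g/\max(|g|,\epsilon)$. Then $(a',g')$ takes values in~$E$. Since $D$ is convex, $g'$ is homotopic to $g_0$ relative to~$A$. This proves~(ii), which clearly implies~(iii).

Assume (iii). By homotopy extension we may suppose that $s|_A=(a|_A,\varphi)$. Write $s=(a',g')$. Then $g'$ is a filling, and $a'$ represents $\alpha$ and is constant on the open set $|g'|<1$.
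\end{proof}

Condition (iii) shows that avoidability is invariant under homotopy equivalences of pairs that respect $\varphi$ up to homotopy. In particular, Lemma~\ref{lem:translate} lets us pass freely between $\RR^m$-spaces and simplicial triples.

\begin{proposition}\label{prop:fiber}
Let $F$ be the homotopy fiber of the inclusion $E\to K\times D$.

\smallskip
(i) $F\simeq\Sigma^mK(G,j-1)$ is $(d-1)$-connected, and $\pi_i(E)\cong\pi_i(K)\oplus\pi_i(F)$ for all~$i\geq1$.

\smallskip
(ii) If $j\geq2$, then $\pi_d(F)=G$ and $\pi_i(F)=0$ for $d<i<m+2j-2$.

\smallskip
(iii) If $j=1$, then $F$ is equivalent to the universal cover of~$E$, and $\pi_m(E)$ is the augmentation ideal $I\subset\zz[G]$.
\end{proposition}

\begin{proof}
(i) Pulling back the path fibration $PK\to K$ gives
\[
F\simeq(PK\times S)\cup(\Omega K\times D).
\]
As $PK$ and $D$ are contractible, this is the join $S*\Omega K\simeq\Sigma^mK(G,j-1)$. The projection $E\to K$ has a section $x\mapsto(x,s_0)$, for any $s_0\in S$, so the homotopy sequence splits.

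(ii) For a $c$-connected space $B$, the evaluation map $\Sigma\Omega B\to B$ is $(2c+1)$-connected. Hence $\Sigma K(G,i)\to K(G,i+1)$ is $(2i+1)$-connected. Suspend these maps for $i=j-1,\dots,d-1$ and compose them. The result is an $(m+2j-2)$-connected map $F\to K(G,d)$.

(iii) The universal cover is $\widetilde E=(\widetilde K\times S)\cup(G\times D)$, with $\widetilde K$ contractible. By the Hurewicz theorem, $\pi_m(E)=\Hgr_m(\widetilde E;\zz)$. This is the kernel of the boundary map from $\Hgr_m(\widetilde E,\widetilde K\times S;\zz)=\zz[G]$ to $\Hgr_{m-1}(\widetilde K\times S;\zz)=\zz$, which is the augmentation.
\end{proof}

\subsection{Cap products}\label{sec:cap}

Take $G=\kk$, and let $o\in\Hgr^m(N,A)$ be the pullback by $g_0$ of the generator $[D]$ of $\Hgr^m(D,S)$.

\begin{theorem}\label{thm:cap}
We have $\Wgr_j=o\frown\Hgr_{j+m}(N,A)$ in either of the following circumstances:

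\smallskip
(i) $\dim N\leq m+2j-2$.

\smallskip
(ii) $\kk=\qq$, and $j$ and $m$ are even.
\end{theorem}

\begin{proof}
The annihilator of the right-hand side consists of the classes $\alpha$ with $\alpha\smile o=0$. We show that these are exactly the avoidable classes.

Up to sign, $\alpha\smile o$ is the pullback by $(a,g_0)$ of
\[
\iota\times[D]\in\Hgr^{j+m}(K\times D,K\times S).
\]
This class vanishes on $(E,K\times S)$, a pair whose only cell has dimension~$m$. By Theorem~\ref{thm:criterion}(ii), avoidable classes satisfy $\alpha\smile o=0$.

Conversely, the obstructions to the deformation in Theorem~\ref{thm:criterion}(ii) lie in the groups $\Hgr^{i+1}(N,A;\pi_iF)$ with $i\geq d$. If $j=1$ we are in case~(i), so $\dim N\leq d$ and these groups vanish. Let $j\geq2$. Then $K$ is simply connected and the coefficients are constant. The primary obstruction is natural, so it is pulled back from $\Hgr^{j+m}(K\times D,K\times S;\kk)$. Since $\kk$ is a prime field, this space is spanned by $\iota\times[D]$. The primary obstruction is therefore a multiple of $\alpha\smile o$.

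In case (i), the higher obstruction groups vanish by Proposition~\ref{prop:fiber}(ii). In case~(ii), $K(\qq,j-1)$ is a rational sphere because $j-1$ is odd. So $F$ is a rational sphere of odd dimension~$d$, that is, a $K(\qq,d)$. Again there are no higher obstructions.
\end{proof}

\subsection{Finite fields}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $\kk=\ff_p$ and $j\geq2$. There is an algorithm that computes~$\Wgr_j$. For fixed $p,m,j$ and bounded $\dim X$, the problem of deciding whether $\dim\Wgr_j$ is at most a given number belongs to NP.
\end{theorem}

\begin{proof}
Since $j\geq2$, the reduced integral homology groups of $K(\ff_p,j-1)$ are finite. So $F$ is simply connected with finite reduced homology groups, and by Serre's theorem its homotopy groups are finite. Thus $E$ is simply connected and has finite homotopy groups.

Model $K$ by the standard simplicial set, for which simplicial maps into $K$ are $j$-cocycles. Model $S$ by the boundary of the cross-polytope and $D$ by its cone. Then $E$ has finitely many simplices in each dimension. Let $n=\max(\dim N,j)$. Apply Theorem~\ref{thm:postnikov} to the $(n+1)$-skeleton of $E$, which has the same homotopy groups as $E$ through degree~$n$. We obtain a map $\rho$ from that skeleton to a Kan complex $P$ with finitely many simplices in each dimension. It is an isomorphism on $\Hgr^j$, and linear algebra produces a cocycle on~$P$ that corresponds to~$\iota$.

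By Lemma~\ref{lem:translate}(i), and after ordering the vertices of $N$ suitably, $\varphi$ is a map of simplicial sets. Let $a$ be a cocycle representing~$\alpha$. The map $\rho$ is $(n+1)$-connected and $P$ is Kan, so condition~(iii) of Theorem~\ref{thm:criterion} holds if and only if there is a simplicial map
\[
s\colon N\to P\qquad\text{with}\qquad s|_A=\rho\circ(a|_A,\varphi)\quad\text{and}\quad s^*\iota=\alpha .
\]
There are finitely many classes $\alpha$ and finitely many maps~$s$. An exhaustive search lists the avoidable classes, and Proposition~\ref{prop:ann} gives~$\Wgr_j$.

When the parameters are fixed, so is the relevant skeleton of~$P$. A pair $(a,s)$ then has polynomial size and can be checked in polynomial time. The inequality $\dim\Wgr_j\leq b$ is certified by such pairs for $\dim\Hgr^j(N)-b$ independent classes.
\end{proof}

In degree one the fiber $F$ has infinite homotopy groups, and only one family of cases yields to a similar treatment.

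\begin{proposition}\label{prop:odd}
If $\kk=\ff_2$ and $m$ is odd, there is an algorithm that computes~$\Wgr_1$.
\end{proposition}

\begin{proof}
Let $(\widetilde N,\widetilde A)$ be the double cover defined by $\alpha\in\Hgr^1(N)$. Let $\zz/2$ act on the unit sphere $S^m\subset\RR^m\times\RR$ by reflecting the last coordinate. We claim that $\alpha$ is avoidable if and only if the map $(\varphi,0)$ on $\widetilde A$ extends to an equivariant map $(g,h)\colon\widetilde N\to S^m$.

Given such an extension, $g$ descends to a filling. The sign of $h$ trivializes the cover where $h\neq0$, and this includes the zeros of~$g$. Conversely, suppose the cover is trivial near the zeros of a filling~$g$. A bump function then gives an odd function $h$ on $\widetilde N$ that vanishes on $\widetilde A$ and does not vanish over those zeros. Normalize $(g,h)$.

To make the action on the target free, replace $S^m$ by $S^m\times S^l$, where $l>m+\dim N$ and the action on $S^l$ is antipodal. An equivariant map $\widetilde N\to S^l$ exists: send the barycenters of the two lifts of each $i$-simplex to $\pm e_{i+1}$. Using its restriction as the second coordinate on $\widetilde A$ gives an equivalent extension problem. The new target is $(m-1)$-connected, and its homotopy groups are finite in degrees $m<i<l$ because $m$ is odd. Theorem~\ref{thm:vok} now decides avoidability for each of the finitely many classes~$\alpha$.
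\end{proof}

\subsection{Test spaces}\label{sec:test}

For lower bounds we need triples in which the boundary condition pins down a homotopy class in~$E$. Put
\[
A=S^j\times S,\qquad T=A\cup(*\times D)\ \subset\ S^j\times D,
\]
and let $\varphi\colon A\to S$ be the projection. Let $\tau\in\pi_j(T)$ be the class of $S^j\times s_0$. The product $S^j\times D$ is obtained from $T$ by attaching a single cell; let $\sigma\in\pi_d(T)$ be the class of its attaching map. The Hurewicz image of $\sigma$ is the fundamental class of~$A$, up to sign. For $j\geq2$ it follows that $(\tau,\sigma)\colon S^j\vee S^d\to T$ is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence.

\begin{definition}
A \emph{test space} is a finite complex $N$ obtained from $T$ by wedging on $d$-spheres and attaching cells of dimension greater than~$d$. We regard it as the triple $(N,A,\varphi)$.
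\end{definition}

Since $d>j$, the group $\Hgr^j(N;G)$ is identified with $\Hgr^j(S^j;G)=G$. Let $\alpha$ be the class corresponding to $1\in G$. Then $\Wgr_j=0$ if and only if $\alpha$ is avoidable for $G=\kk$. If $j=1$ and $\kk=\qq$ we take $G=\zz$ instead. This changes nothing, because $\Hgr^1(-;\zz)$ injects into $\Hgr^1(-;\qq)$. In all other cases $G=\kk$.

A based map $a\colon S^j\to K$ representing~$1$ induces a map $a\times\mathrm{id}\colon T\to E$. Write $\tau_E$ and $\sigma_E$ for the images of $\tau$ and~$\sigma$. For $j\geq2$, let $u\in\Hgr^d(E)$ be the pullback of the suspension of $\iota$ under the collapse
\[
E\longrightarrow K\wedge S=\Sigma^{m-1}K .
\]
Its restriction to $K\times S$ is $\iota\times e$, where $e$ generates $\Hgr^{m-1}(S)$.

\begin{lemma}\label{lem:test}
Let $N$ be a test space.

\smallskip
(i) If $a\times\mathrm{id}\colon T\to E$ extends to~$N$, then $\Wgr_j=0$. In particular this holds if $N$ retracts onto~$T$.

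\smallskip
(ii) If $j\geq2$, then evaluation of $u$ is an isomorphism $\pi_d(E)\to\kk$, and $u(\sigma_E)=\pm1$.

\smallskip
(iii) If $\Wgr_j=0$, there is a map $s\colon N\to E$ that agrees with $a\times\mathrm{id}$ on~$A$. It satisfies $s_*\tau=\tau_E$. If $j\geq2$ then $s_*\sigma=\sigma_E$. If $j=1$ then
\[
s_*\sigma=\pm(\gamma-1)w\in I,
\]
where $\gamma$ is the generator $\tau_E$ of $G$, written multiplicatively, and $w\in\zz[G]$ has augmentation~$1$.
\end{lemma}

\begin{proof}
Part (i) and the existence of $s$ follow from Theorem~\ref{thm:criterion}. The class $\tau$ is represented in~$A$, so $s_*\tau=\tau_E$.

Let $j\geq2$. For any map $s\colon T\to E$ that agrees with $a\times\mathrm{id}$ on~$A$, the number $u(s_*\sigma)$ is the value of $a^*\iota\times e$ on the Hurewicz image of $\sigma$. This value is $\pm1$ and does not depend on~$s$. By Proposition~\ref{prop:fiber} we have $\pi_d(E)\cong\kk$, and a nonzero additive endomorphism of a prime field is an isomorphism. This proves (ii), and shows that $s_*\sigma=\sigma_E$.

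Let $j=1$. The universal cover of $T$ is $(\RR\times S)\cup(\zz\times D)$, and $\sigma$ lifts to the boundary of $[0,1]\times D$. Relative to $\RR\times S$, this cycle is $\pm(1\times D-0\times D)$. The lift of $s$ carries $\RR\times S$ into $\widetilde K\times S$, and carries $0\times D$ to some class $w\in\Hgr_m(\widetilde E,\widetilde K\times S;\zz)=\zz[G]$. The augmentation of $w$ is~$1$, because $\varphi$ has degree one on $*\times S$. By equivariance $1\times D$ is carried to $\gamma w$.
\end{proof}

The first application is that Theorem~\ref{thm:cap}(i) cannot be improved in general.

\begin{example}
Let $j\geq2$, and suppose that $j$ is odd or $\kk=\ff_2$. Let $N$ be obtained from $T$ by attaching a cell along $[\tau,\sigma]$. Then $N\simeq S^j\times S^d$ has dimension $m+2j-1$. The pair $(N,A)$ has no cell of dimension $j+m$, so the left-hand side of \eqref{eq:cap} is zero.

Nevertheless $\Wgr_j\neq0$. Otherwise, Lemma~\ref{lem:test} would give a map $s$ with $s^*(\iota\smile u)\neq0$. Restriction from $E$ to $K\times S$ is injective on cohomology in degrees above~$m$, and it takes $\iota\smile u$ to $\iota^2\times e$. If $j$ is odd and $\kk\neq\ff_2$, this class is zero. If $\kk=\ff_2$, it equals $\operatorname{Sq}^j(\iota\times e)$, so $\iota\smile u=\operatorname{Sq}^ju$; but $\operatorname{Sq}^j$ vanishes on $\Hgr^d(S^j\times S^d)$. Either way we have a contradiction.

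Compare $N'=T\vee S^{j+d}$, for which $\Wgr_j=0$. Turn $N$ and $N'$ into $\RR^m$-spaces by Lemma~\ref{lem:translate}(ii). The preimages of a box that misses the origin are the same in both. The preimages of a box that contains the origin are obtained from a common space, containing~$T$, by attaching a cell along a sphere that bounds in~$T$. A fixed bounding chain splits off the class of this cell, compatibly with inclusions of boxes. So the two functors $Q\mapsto\Hgr_*(f^{-1}Q)$ on boxes are isomorphic, although the well groups differ. For $m=1$ the corresponding functor on intervals is the subject of~\cite{CdSKM}, and it does determine the well groups.
\end{example}

\subsection{Boolean formulas}\label{sec:NP}

\begin{theorem}\label{thm:NP}
Let $\kk=\ff_p$ and $j\geq2$. It is NP-hard to decide whether $\Wgr_j=0$, even for $\RR^m$-spaces of dimension $2d+2$.
\end{theorem}

\begin{proof}
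We reduce from the following NP-complete problem~\cite{Schaefer}. Given Boolean variables and a list of clauses, each a set of three variables, decide whether some assignment makes exactly one variable true in every clause.

For each variable $i$, wedge onto $T$ a Moore space $M_i=S^d\cup_pe^{d+1}$, and let $\xi_i$ be the class of its $d$-sphere. Whenever two variables $i,l$ share a clause, glue in $M_i\times M_l$ along $M_i\vee M_l$. For each clause $\{i,l,h\}$, attach a $(d+1)$-cell along $\xi_i+\xi_l+\xi_h-\sigma$. The result is a test space $N$ of dimension $2d+2$. It is assembled from copies of finitely many fixed pieces, so a triangulated model can be built in polynomial time.

Suppose there is a satisfying assignment. We extend $a\times\mathrm{id}$ to~$N$. Since $p\sigma_E=0$, we can map $M_i$ to $E$ with $\xi_i\mapsto\sigma_E$. Do so for the true variables, and map the other $M_i$ to the base point. In each product $M_i\times M_l$ one factor belongs to a false variable, so the map extends by projecting to the other factor. The attaching maps of the clause cells are sent to zero. Thus $\Wgr_j=0$.

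Conversely, suppose $\Wgr_j=0$. Take $s$ from Lemma~\ref{lem:test} and put $x_i=u(s_*\xi_i)\in\ff_p$. Each clause cell gives
\[
x_i+x_l+x_h=\pm1 .
\]
Let $\beta$ be the Bockstein. The classes $u$ and $\beta u$ are pulled back from a suspension, so $u\smile\beta u=0$. On $M_i\times M_l$ we have $s^*u=x_iu_i+x_lu_l$, where $u_i$ is the standard generator of $\Hgr^d(M_i)$. Therefore
\[
0=x_ix_l\,(u_i\smile\beta u_l+u_l\smile\beta u_i).
\]
The two products are linearly independent by the K\"unneth theorem, so $x_ix_l=0$. Hence exactly one of $x_i,x_l,x_h$ is nonzero in each clause. Declaring $i$ true when $x_i\neq0$ gives a satisfying assignment.
\end{proof}

\subsection{Diophantine equations}\label{sec:dioph}

In this section we assume that one of the following holds.
\begin{itemize}
\item[(a)] $j=1$ and $\kk=\qq$.
\item[(b)] $j=1$ and $\kk=\ff_p$, where $p$ is odd or $m$ is even.
\item[(c)] $j\geq2$ and $\kk=\qq$, where $j$ and $m$ are not both even.
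\end{itemize}

\begin{theorem}\label{thm:dioph}
From a quadratic system one can compute a test space, of dimension at most $2m+3j-3$, with the following properties. If the system has an integer solution, then $\Wgr_j=0$. If $\Wgr_j=0$, then the system has a rational solution, and in case~(a) it has an integer solution.
\end{theorem}

\begin{proof}
Let the variables be $y_0,\dots,y_\nu$. Wedge $\nu$ spheres of dimension $d$ onto~$T$, call their classes $\xi_1,\dots,\xi_\nu$, and put $\xi_0=\sigma$. Define a bilinear operation on $\pi_d$ by
\[
B(x,x')=\begin{cases}
[x,x']&d\text{ even},\\
[x,[\tau,x']]&d\text{ odd and }j\geq2,\\
[x,\tau\cdot x']&d\text{ odd and }j=1,
\end{cases}
\]
where the dot is the action of the fundamental group. For each form $q=\sum c_{il}\,y_iy_l$ of the system, attach a cell along
\[
\sum c_{il}\,B(\xi_i,\xi_l).
\]
If $d$ is odd and $j=1$, also attach a cell along $2[\xi_0,\xi_i]$ for every~$i$. The attached cells have dimension between $2d$ and $2d+j-1=2m+3j-3$, so we obtain a test space~$N$. Its attaching maps are composed of pinch maps, reflections and finitely many fixed maps. A triangulated model can therefore be computed, as in~\cite{undecidable}.

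Let $y$ be an integer solution. Map the wedge to $T$ by the identity on $T$ and by $\xi_i\mapsto y_i\sigma$. The attaching classes go to $q(y)B(\sigma,\sigma)=0$ and, when $d$ is odd, to $2y_i[\sigma,\sigma]=0$. So $N$ retracts onto~$T$, and $\Wgr_j=0$.

Now suppose $\Wgr_j=0$. Take $s$ from Lemma~\ref{lem:test} and put $x_i=s_*\xi_i\in\pi_d(E)$. Let $B_E$ be the operation $B$ formed in $E$ with $\tau_E$. For every form $q$ we have
\begin{equation}\label{eq:rel}
\sum c_{il}\,B_E(x_i,x_l)=0 .
\end{equation}

\smallskip
\emph{Case (c).} The homotopy groups of $E$ are rational vector spaces, and $\pi_d(E)$ is spanned by $x_0=\sigma_E$. So $x_i=y_i\sigma_E$ with $y_i\in\qq$ and $y_0=1$, and \eqref{eq:rel} reads
\[
q(y)\,B_E(\sigma_E,\sigma_E)=0 .
\]
We must show that $B_E(\sigma_E,\sigma_E)\neq0$. If $d$ is even, this follows from \eqref{eq:sym} applied to the suspension~$F$, whose homotopy groups inject into those of~$E$. If $d$ is odd, then $j$ and $m$ have the same parity, so both are odd. Then $K$ is a rational $j$-sphere, and $S^j\vee S^d\simeq T\to E$ is a rational equivalence. The homotopy Lie algebra of $E$ is thus free on $\tau_E$ and $\sigma_E$, and $[\sigma_E,[\tau_E,\sigma_E]]\neq0$.

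\smallskip
\emph{Cases (a) and (b).} Here $d=m$ and $x_i\in I$, and $x_0=\pm(\gamma-1)w$ with $w$ of augmentation~$1$. We first find a homomorphism $\ell\colon I\to\qq$ with $\ell(x_0)=1$, which is integer-valued in case~(a). In case~(a), $\zz[G]$ is the ring of Laurent polynomials in~$\gamma$, and we take the derivative at $\gamma=1$, with the appropriate sign. In case~(b), the elements annihilated by $\gamma-1$ are the multiples of $1+\gamma+\dots+\gamma^{p-1}$, whose augmentations are divisible by~$p$. So $x_0$ is a nonzero element of the free abelian group~$I$, and $\ell$ exists. Put $y_i=\ell(x_i)$, so that $y_0=1$. We claim that $y$ is a solution.

Apply \eqref{eq:sym} to $\widetilde E\simeq F$, with $L=I\otimes\qq$. If $m$ is even, \eqref{eq:rel} says that $\sum c_{il}\,x_ix_l=0$ in $\operatorname{Sym}^2L$. Applying $\ell$ to both factors gives $q(y)=0$.

If $m$ is odd, the additional cells give $x_0\wedge x_i=0$ in $\bigwedge^2L$. Hence $x_i$ is a rational multiple of $x_0$, necessarily $y_ix_0$. Now \eqref{eq:rel} reads
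\[
q(y)\;x_0\wedge\gamma x_0=0 .
\]
But $\gamma$ has no eigenvector in~$L$. This is clear for Laurent polynomials. In case~(b) the prime $p$ is odd, and the characteristic polynomial of $\gamma$ on $L$ is the $p$th cyclotomic polynomial, which has no rational root. So $x_0\wedge\gamma x_0\neq0$, and $q(y)=0$.
\end{proof}

\begin{remark}
None of these test spaces has a cell of dimension $j+m$ outside~$A$. The lower bound \eqref{eq:cap} is zero for all of them.
\end{remark}

\subsection{Rational points}\label{sec:rational}

In case (c) the connection with rational solutions runs in both directions. We write $\Omega(Y)$ for the algebra of rational polynomial forms on a simplicial set~$Y$, and use the standard properties of Sullivan algebras~\cite{BG,FHT}.

\begin{theorem}\label{thm:rational}
Let $\kk=\qq$ and $j\geq2$. One can compute an affine variety over~$\qq$ and a linear map under which the image of its rational points is the set of avoidable classes. Consequently $\Wgr_j$ is computable with an oracle for $\HTP$.
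\end{theorem}

\begin{proof}
Take $K$ to be the spatial realization of the free algebra $\Lambda(\iota)$, so that simplicial maps to $K$ are closed $j$-forms. Take $S$ and $\varphi$ to be simplicial, and represent $e$ by a volume form on~$S$. Then $\Lambda(\iota)\otimes\Hgr^*(S)$ is a model for $K\times S$. The elements of the ideal generated by $\iota$ vanish on $*\times S$, and so extend by zero to~$E$. This gives a quasi-isomorphism
\[
C=\qq\oplus\big(\iota\,\Lambda(\iota)\otimes\Hgr^*(S)\big)\longrightarrow\Omega(E).
\]
Let $\Lambda V\to C$ be a minimal model. Its generators $v_1,v_2,\dots$, in order of degree, can be computed by linear algebra, and we may assume $v_1\mapsto\iota$. The space $E$ is simply connected, rational and of finite type. It is therefore equivalent to the realization of $\Lambda V$. This is a Kan complex, and simplicial maps from $Y$ into it are homomorphisms $\Lambda V\to\Omega(Y)$.

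Choose closed forms $a_1,\dots,a_b$ representing a basis of $\Hgr^j(N)$. For $t\in\qq^b$, let $\theta_t\colon\Lambda V\to C\to\Omega(A)$ be given by $\iota\mapsto\sum t_ia_i|_A$ and $e\mapsto\varphi^*e$. By Theorem~\ref{thm:criterion}(iii), the avoidable classes are the classes $[\psi(v_1)]$, where $\psi\colon\Lambda V\to\Omega(N)$ is a homomorphism that restricts on $A$ to some~$\theta_t$. Only the finitely many generators of degree at most $\dim N$ play a role, since forms of higher degree vanish.

We construct finite-dimensional spaces $U_i\subset\Omega(N)$ such that every such $\psi$ is homotopic, relative to~$A$, to one with $\psi(v_i)\in U_i$ for all these generators. Suppose this has been achieved for the generators before~$v_i$. Then the pair $(\psi(\dif v_i),\theta_t(v_i))$ lies in a computable finite-dimensional space that is independent of $\psi$ and~$t$. Consider the subspace of pairs of the form $(\dif\eta,\eta|_A)$ with $\eta\in\Omega(N)$. It too is computable: a pair $(\omega,z)$ belongs to it when $\dif\omega=0$ and $\omega|_A=\dif z$, and the class in $\Hgr^*(N,A)$ obtained by integration is zero. Find a form $\eta$ for each member of a basis of this subspace, by search. Let $U_i$ be spanned by these forms and by closed forms, vanishing on~$A$, that represent a basis of $\Hgr^{\deg v_i}(N,A)$.

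It follows that $\psi(v_i)=\eta+\dif\zeta$ with $\eta\in U_i$ and $\zeta|_A=0$. With $\lambda$ the coordinate on the unit interval, the formula
\[
v_i\longmapsto\psi(v_i)-\dif(\lambda\zeta)
\]
defines a homotopy relative to $A$ that fixes the earlier generators and ends with $v_i\mapsto\eta$. It extends to the later generators by the lifting property of Sullivan algebras. This completes the induction.

The conditions $\dif\psi(v_i)=\psi(\dif v_i)$ and $\psi(v_i)|_A=\theta_t(v_i)$ are now finitely many polynomial equations in $t$ and the coordinates of the $\psi(v_i)\in U_i$. They define the required variety, and $[\psi(v_1)]$ is a linear function on it.

To find the span of the avoidable classes, start with the zero subspace. Ask the oracle whether some rational point has its image outside the current subspace. If so, find one by enumeration and enlarge the subspace. The process stops after at most $b$ enlargements.
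\end{proof}

\subsection{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Fix $m\geq2$, $j\geq1$ and a prime field~$\kk$, and consider the problem of computing $\Wgr_j(\XX;r)$ from $\XX$ and~$r$.

\smallskip
(i) If $\kk=\qq$ and $j,m$ are even, it is solved by the cap product.

\smallskip
(ii) If $\kk=\ff_p$ and $j\geq2$, it is algorithmically solvable. In each fixed dimension $n\geq2m+2j$, deciding whether $\dim\Wgr_j$ is at most a given number is NP-complete.

\smallskip
(iii) If $\kk=\ff_2$, $j=1$ and $m$ is odd, it is algorithmically solvable.

\smallskip
(iv) If $\kk=\qq$ and $j=1$, it is undecidable whether $\Wgr_1=0$, even for $\dim X\leq2m$.

\smallskip
(v) In every other case, $\HTP$ reduces to deciding whether $\Wgr_j=0$ for $\dim X\leq2m+3j-3$. If $\kk=\qq$, then computing $\Wgr_j$ is Turing equivalent to $\HTP$.
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:cap}. Part (ii) combines Theorems \ref{thm:finite} and~\ref{thm:NP}, since $2d+2=2m+2j$. Part (iii) is Proposition~\ref{prop:odd}. Part (iv) follows from case~(a) of Theorem~\ref{thm:dioph} and Matiyasevich's theorem. The remaining cases are (b) and~(c) of Section~\ref{sec:dioph}. For these, apply Theorem~\ref{thm:dioph} to the quadratic system of Lemma~\ref{lem:gap}. The converse reduction is Theorem~\ref{thm:rational}. Throughout, Lemma~\ref{lem:translate}(ii) converts test spaces into $\RR^m$-spaces within the stated dimensions.
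\end{proof}

\section{Well diagrams}\label{sec:diagrams}

The \emph{well diagram} of~\cite{EMP} records the radii at which $\dim\Wgr_j(\XX;r)$ drops. It is stable under perturbations of~$f$, and is the counterpart for $\RR^m$-spaces of the lengths by which bars overlap a given level. Our algorithms compute all of it.

\begin{proposition}
In cases (i)--(iii) of Theorem~\ref{thm:main}, the function $r\mapsto\dim\Wgr_j(\XX;r)$ is a step function with finitely many rational breakpoints, and it can be computed from~$\XX$.
\end{proposition}

\begin{proof}
Subdivide $X$ so that $|f|$ is linear on each simplex. If $[r,r']$ contains no value of $|f|$ at a vertex, then the preimage of $[r,r']$ under $|f|$ is a cylinder on which $f$ does not vanish. The triples at $r$ and $r'$ are then homotopy equivalent. So it is enough to compute $\Wgr_j$ at each positive vertex value and at one radius in each complementary interval.
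\end{proof}

\begin{remark}
Over $\ff_p$ and for $j\geq2$, a finer invariant is computable as well. The proof of Theorem~\ref{thm:finite} applies unchanged with $G=\ff_p^{\,c}$, and decides whether $c$ given classes are avoided by one and the same perturbation. This yields the least possible rank of $\check\Hgr_j(g^{-1}(0))\to\Hgr_j(N)$ over all perturbations~$g$.
\end{remark}

We have not treated integer coefficients, and our hard instances are polyhedra rather than domains in Euclidean space. In case (b) of Section~\ref{sec:dioph} we have proved only that the problem is at least as hard as $\HTP$; we do not know whether the two are equivalent.

\end{document}
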